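\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Polynomial-Time Codes at the High-Rate Capacity of Reconstruction for Duplications, Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Data kept in the DNA of a living organism must survive mutations that shift the stored sequence. Suppose that an adversary causes $\delta n$ such errors in a $q$-ary word of length $n$. Even with subexponentially many reads and a subexponential output list, the rate cannot exceed $1-(1+o(1))\delta\log_q(1/\delta)$ as $\delta\to0$. We construct codes that attain this rate from a single read, with lists of size $O(1/\delta)$, and with polynomial-time encoding and decoding. The result holds over every alphabet and for each of three channels: uniform tandem-duplications, arbitrary insertions, and deletions. For the last two, the best published efficient codes lose order $\delta\log^2(1/\delta)$ in rate. With twice the redundancy and a randomized encoder, we also obtain polynomial-time unique decoding at the leading term of the Gilbert--Varshamov bound. The description of each code is sampled once at random, is public, and with high probability serves all messages and all error patterns.
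\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{toring} information in living cells has been demonstrated experimentally \cite{Shi17}. The cells protect and copy the information, but they also mutate it. Many mutations, duplications among them, change the length of the sequence, so that the reader no longer knows which symbol came from which position. When mutations occur at a fixed rate per base, their number is proportional to the length.

Codes for tandem-duplications of one fixed length were introduced in \cite{Jai17}, and the optimal redundancy for a fixed number of such errors was found in \cite{KovTan18a}. Yehezkeally and Schwartz \cite{YehSch20} placed this channel in Levenshtein's reconstruction model \cite{Lev01}, where the decoder has several distinct reads. They reduced the problem to coding on a discrete simplex in the Manhattan metric, and later allowed the decoder to output a list \cite{YehSch21}. The first of these papers closes by asking for encoding and decoding algorithms for large codes, for further asymptotic regimes, and for noise that includes duplications of varying lengths, interspersed-duplications and complemented ones.

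All of these duplications are insertions, which leads to the classical theory of synchronization errors \cite{Lev66}. For a small fraction $\delta$ of insertions or deletions, a greedy argument gives codes of rate $1-(2+o(1))\delta\log_q(1/\delta)$ \cite{Lev02}. Under list-decoding, random codes replace the factor $2$ by $1$ \cite{HSS18}. Neither argument supplies an efficient decoder. Efficient high-rate binary codes first lost roughly $\sqrt\delta$ in rate \cite{GurWan17}, and then $O(\delta\log^2(1/\delta))$ \cite{Hae19,CJLW18}. Efficient list-decoding with optimal parameters is known for large alphabets \cite{HSS18}, and at the largest error fractions that permit a positive rate \cite{GHS20}.

In this paper we close the gap between efficient and optimal list-decoding at high rate, over every fixed alphabet. For uniform tandem-duplications, for insertions, and for deletions, we construct codes of rate
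\[
1-(1+o(1))\,\delta\log_q(1/\delta)
\]
that are encoded and list-decoded in polynomial time. No code does better to first order, even with subexponentially many reads. The insertion codes handle any sequence of tandem, interspersed and complemented duplications, of any lengths, that adds at most $\delta n$ symbols. We also obtain unique decoding in polynomial time at the rate of the greedy bound.

The method is to turn errors into erasures. If a block of coordinates is known to have suffered $M$ increments, its characteristic polynomial lies in a known affine space of dimension $M$. The dimensions add over blocks, however the adversary distributes the errors, so one random linear map can serve all blocks. Insertions and deletions have no fixed coordinates. We supply coordinates by means of a sum of Fourier phases, which follows the shift of a window and responds monotonically to errors inside it.

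Several ingredients are borrowed. Characteristic polynomials are used in \cite{BosCho62,MTZ03}, and list-decoding of random linear codes from erasures is studied in \cite{Gur03}. Summaries that are refined level by level come from document exchange \cite{IMS05,Hae19,CJLW18}, as does the use of self-matchings, which goes back to \cite{HaeSha17}. Hashes that follow a shift, in the absence of internal errors, are studied in \cite{Boy22}. Attaching to each codeword the index of a hash that separates it from its rivals is the idea of syndrome compression \cite{SGB20}.

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:codes} bounds the size of reconstruction codes, introduces the linear-algebraic decoder, and treats uniform tandem-duplications. Section~\ref{sec:indel} treats insertions and deletions. Section~\ref{sec:cap} assembles the codes and compares them with recent work, and Section~\ref{sec:con} lists what remains open.

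\section{Preliminaries}\label{sec:pre}

Words are over $\Z_q$, where $q\geq2$, and logarithms are binary unless a base is shown. We fix $q$ and a duplication length $k$. The error fraction $\delta$ is sufficiently small in terms of $q$ and $k$, and $n$ is sufficiently large in terms of $\delta$. We write
\[
t=\lceil\delta n\rceil,\qquad D=\log(1/\delta).
\]
Implied constants depend only on $q$ and $k$, unless $\delta$ appears as a subscript. Running times are polynomial in $n$ for fixed $\delta$.

We consider three channels. An \emph{error} is, respectively,
\begin{itemize}
\item a tandem-duplication $uvw\mapsto uvvw$ with $|v|=k$;
\item the insertion of one arbitrary symbol;
\item the deletion of one symbol.
\end{itemize}
For a given channel, $\cR^s(x)$ is the set of words obtained from $x$ by exactly $s$ errors. A \emph{read} of $x$ is an element of $\cR^t(x)$. In all three cases, for $x\in\Z_q^n$,
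\begin{equation}\label{eq:ball}
|\cR^t(x)|\leq\binom{n+t}{t}q^t\leq2^{tD+O(t)}.
\end{equation}

The bijection $x\mapsto\bigl(x_1\cdots x_k,\,(x_{i+k}-x_i)_i\bigr)$ turns a tandem-duplication into the insertion of $0^k$ anywhere in the second component \cite{Jai17}. We call that component the \emph{derivative}. Write it as $0^{s_1}w_10^{s_2}\cdots w_m0^{s_{m+1}}$ with all $w_i\neq0$. Then $s$ duplications add to the vector $(\lfloor s_i/k\rfloor)_i$ an arbitrary element of the simplex
\[
\Delta^m_s=\Bigl\{e\in\Z_{\geq0}^{m+1}:\sum_ie_i=s\Bigr\},
\]
and change nothing else \cite{YehSch20}. When constructing codes for this channel we fix the first $k$ symbols and work with derivatives, so that an error is an insertion of $0^k$.

We extend words by zeros on both sides, and let $x[p,\ell]$ be the window $x_p\cdots x_{p+\ell-1}$. For two words of length $\ell$, we let $\dist(z,z')$ be $\ell$ minus the length of a longest common subsequence. This is a metric. Finally, $\ee(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$.

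We use two published results.

\begin{lemma}[\cite{Hae19}]\label{lem:hae}
For $e<r$, the words of $\Z_q^r$ can be encoded with $O(e\log^2(r/e)+e)$ additional symbols so that any $e$ insertions and deletions can be corrected. Encoding and decoding are deterministic and take polynomial time.
\end{lemma}

\begin{lemma}[\cite{Rai19}]\label{lem:be}
Let $Y_j$ be independent centered random vectors in $\R^2$ whose sum has identity covariance. For every measurable convex set $A$, the probability that $\sum_jY_j\in A$ differs from the standard Gaussian measure of $A$ by $O(\sum_j\mathbb{E}\|Y_j\|^3)$.
\end{lemma}

\section{Reconstruction Codes}\label{sec:codes}

\begin{definition}
A set $C\subseteq\Z_q^n$ is an \emph{$(N,L,t)$-code} if any $L+1$ distinct codewords have at most $N$ reads in common. Its \emph{rate} is $\frac1n\log_q|C|$.
\end{definition}

Thus $N+1$ distinct reads leave at most $L$ possible codewords. The codes of \cite{YehSch20} have $L=1$, and $N=0$ is list-decoding from one read.

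\subsection{Size of reconstruction codes}

The following bound is a routine sphere-packing argument. We include it to show that our codes are optimal in the presence of many reads.

\begin{theorem}\label{th:converse}
For each of the three channels, any family of $(N,L,t)$-codes with $N,L\leq2^{o(n)}$ has asymptotic rate at most $1-\delta\log_q(1/\delta)+O(\delta)$.
\end{theorem}
\begin{IEEEproof}
A code for insertions is also one for duplications of length $1$, so it suffices to treat duplications and deletions. For deletions put $k=1$. Call a word \emph{typical} if its derivative has at least $n/4$ nonzero symbols. At most $q^n2^{-\Omega(n)}$ words are not typical.

Let $y$ arise from a typical word by at most $t$ errors, and let $s\leq t$. We claim that $|\cR^s(y)|\geq\binom{n'}{s}$, where $n'=\lfloor n/5\rfloor$. For duplications this follows from $|\Delta^m_s|=\binom{m+s}{s}$. For deletions, $y$ has $r\geq n/4-2t$ runs. Shortening $s$ pairwise non-adjacent runs gives $\binom{r-s+1}{s}$ distinct words \cite{Lev66}.

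Choose $s=o(n)$ with $\binom{n'}{s}>N$. No word lies in $\cR^{t-s}(c)$ for $L+1$ typical codewords $c$, since these would share more than $N$ reads. Hence
\[
|C|\leq q^n2^{-\Omega(n)}+Lq^{n+kt}\Big/\binom{n'}{t-s},
\]
and $\log\binom{n'}{t-s}\geq tD-O(t)$.
\end{IEEEproof}

\subsection{Sketches of low dimension}

A sketch in the following sense may be much longer than the redundancy we can afford. We pay only for the dimension of the decoder's uncertainty about it.

\begin{definition}\label{def:sketch}
A \emph{sketch} for $\cG\subseteq\Z_q^n$ consists of maps $f_1,\ldots,f_J$ from $\Z_q^n$ to binary vectors, called \emph{stages}, and integers $d_1,\ldots,d_J$. Here $J$ does not depend on $n$, and each $f_j$ is computable in polynomial time. For every $x\in\cG$ and every read $y$ of $x$ we require:
\begin{enumerate}
\item from $y,f_1(x),\ldots,f_{j-1}(x)$, one can compute in polynomial time an affine space over $\F_2$ that contains $f_j(x)$ and has dimension at most $d_j$;
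\item from $y,f_1(x),\ldots,f_J(x)$, one can compute $x$ in polynomial time.
\end{enumerate}
The \emph{dimension} of the sketch is $\sum_jd_j$.
\end{definition}

\begin{lemma}\label{lem:hash}
Given a sketch for $\cG$, let $H_j$ be a uniformly random linear map with $d_j+t$ output bits, for each $j$. With probability $1-2^{-\Omega(n)}$, the following holds for all $x\in\cG$ and all reads $y$ of $x$. From $y$ and $(H_jf_j(x))_j$, one can compute in polynomial time a list of $O_\delta(1)$ words that contains $x$.
\end{lemma}
\begin{IEEEproof}
Fix $x$, $y$ and $j$, and let $U$ be the linear space parallel to the affine space of Definition~\ref{def:sketch}. It does not depend on $H_j$. There are at most $2^{\rho d_j}$ linearly independent $\rho$-tuples in $U$, and each lies in $\ker H_j$ with probability $2^{-\rho(d_j+t)}$. So $\dim(U\cap\ker H_j)\geq\rho$ has probability at most $2^{-\rho t}$. There are $2^{O(n)}$ triples $(x,y,j)$. For a suitable $\rho=O(1/\delta)$, with the stated probability this event occurs for none of them.

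The decoder keeps a list of guesses for $(f_1(x),\ldots,f_{j-1}(x))$. For each guess it computes the affine space, and solves in it the linear equations given by $H_jf_j(x)$. It drops the guess if the computation fails or there are more than $2^\rho$ solutions. Otherwise it extends the guess by each solution. The correct guess is never dropped, and at most $2^{\rho J}$ guesses remain at the end.
\end{IEEEproof}

\subsection{Uniform tandem-duplications}

The next lemma places a simplex inside an affine space whose dimension is proportional to the weight of the simplex.

\begin{lemma}\label{lem:poly}
Let $Q$ be a power of two, let $\alpha_1,\ldots,\alpha_Q$ be the elements of $\F_Q$, and let $G$ be a unit of $\F_Q[X]/(X^{M_0+1})$. For $M\leq M_0$, the elements
\[
G\prod_{i=1}^Q(1-\alpha_iX)^{e_i},\qquad e\in\Delta^{Q-1}_M,
\]
are distinct, and lie in an affine space of dimension $M\log Q$ over $\F_2$.
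\end{lemma}
\begin{IEEEproof}
Each product is a polynomial of degree at most $M$ with constant term $1$. Such polynomials form an affine space of the stated dimension, and multiplication by $G$ is linear and injective. Factoring the product gives every $e_i$ with $\alpha_i\neq0$, and the remaining exponent is determined by $M$.
\end{IEEEproof}

\begin{theorem}\label{th:dup}
For uniform tandem-duplications, $\Z_q^n$ has a sketch with two stages and dimension $tD+O(t\log D)$.
\end{theorem}
\begin{IEEEproof}
Let $u$ be the vector $(\lfloor s_i/k\rfloor)_i$ of the derivative $x$, padded with zeros. Let $Q$ be the least power of two that is at least $D/\delta$, and split $u$ into $n_1=\lceil(n+1)/Q\rceil$ blocks of $Q$ coordinates. The read gives a vector $u+e$, where $e$ is non-negative with sum $t$.

The first stage lists the block sums of $u$ in a self-delimiting binary code. They total at most $n$, so by concavity $O(n_1\log Q)=O(t)$ bits suffice. We take $d_1$ to be this length. The decoder then knows the sum $M$ of $e$ over each block.

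The second stage lists, for every block,
\[
F(u)=\prod_{i=1}^Q(1-\alpha_iX)^{-u_i}\bmod X^{t+1},
\]
where $i$ runs over the coordinates of the block. We have $F(u)=F(u+e)\prod_i(1-\alpha_iX)^{e_i}$, and $F(u+e)$ is known. By Lemma~\ref{lem:poly}, we may take $d_2=\sum M\log Q=t\log Q$. The second stage determines $e$, and hence $x$.
\end{IEEEproof}

\section{Insertions and Deletions}\label{sec:indel}

In this section we prove the analogue of Theorem~\ref{th:dup} for the other two channels. Put $\sigma=1$ for insertions and $\sigma=-1$ for deletions.

Given a read $y$ of $x$, fix a set of $t$ inserted or deleted symbols that explains it. Let $\nu(i)$ be the number of these that precede $x_i$, with $\nu(0)=0$ and $\nu(n+1)=t$. We call $\nu$ the \emph{alignment} of $x$, and write $\tau(i)=i+\sigma\nu(i)$. Both $\nu$ and $\tau$ are non-decreasing, and $x_i=y_{\tau(i)}$ unless $x_i$ is deleted. If another word $x'$ also has $y$ as a read, we denote its alignment by $\nu'$, and define $\tau'$ accordingly.

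\begin{lemma}\label{lem:win}
\begin{enumerate}
\item If $|\nu(i)-s|\leq g$ for $p\leq i\leq p+\ell$, then $\dist(x[p,\ell],y[p+\sigma s,\ell])\leq4g$.
\item If $\dist(z,z')\leq g$, then prefixes of $z$ and $z'$ of equal length have numbers of zeros that differ by at most $g$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
In the first part, at most $2g$ symbols of the window are deleted, and at most $g$ land beyond each end of the window of $y$. In the second, both prefixes of length $i\geq g$ consist of the first $i-g$ symbols of a longest common subsequence and $g$ other symbols.
\end{IEEEproof}

We now fix the parameters. Let
\[
b=\lceil D^{1/3}\rceil,\qquad Q=2^b,\qquad S=\lceil D/b\rceil,
\]
let $h$ be the power of two in $[8D,16D)$, and let
\begin{gather*}
\Lambda=Q^5,\quad \ell_0=hQ^{12},\quad T=Q^{13},\quad P=Q^{14},\\
K=Q^{36},\quad V=Q^{170},\quad W=hKV.
\end{gather*}
The exponents are not optimized. For small $\delta$ we have $5hb\leq Q$, $5\ell_0\leq T$, $W\leq1/\delta$ and $\log W=O(b)$. We assume that $WQ^S$ divides $n$, which can be arranged by padding the message.

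\subsection{Counts and phases}

A \emph{slot} is a word $z=z_0\cdots z_{KV-1}$. For $1\leq i\leq h$, let $c_i(z)$ be the number of zeros among its first $iQ^{12}$ symbols. With $\omega=\ee(1/(KP))$ and $\arg0=0$, define
\begin{align*}
Z_r(z)&=\sum_{j=rV}^{rV+V-1}\ee(z_j/q)\,\omega^j,\qquad0\leq r<K,\\
\Theta(z)&=\frac{P}{2\pi}\sum_{r=0}^{K-1}\arg Z_r(z)\in\R/P\Z.
\end{align*}
The \emph{label} of the slot is the pair
\[
\Gamma(z)=\bigl(\lfloor c_i(z)/\Lambda\rfloor\bigr)_{i=1}^h,\qquad \Phi(z)=\lfloor\Theta(z)\rfloor\in\Z_P,
\]
which takes $O(hb)$ bits. The counts $\Gamma$ will locate a slot roughly in the read, and the phase $\Phi$ will locate it exactly.

\begin{definition}\label{def:safe}
A slot $z$ is \emph{safe} if:
\begin{enumerate}
\item every $c_i(z)$ is at distance more than $8Q^2$ from $\Lambda\Z$;
\item $|Z_r(z)|\geq Q^{-19}\sqrt V$ for all $r$;
\item every sum of $\ee(z_j/q)\omega^j$ over at most $V$ consecutive indices has modulus at most $Q\sqrt V$;
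\item $\Theta(z)$ is at distance more than $Q^{-2}$ from the integers.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:safe}
A uniformly random slot is safe with probability $1-O(Q^{-2})$.
\end{lemma}
\begin{IEEEproof}
Each $c_i$ is binomial, with largest point probability $O(Q^{-6})$. By unimodality, each residue modulo $\Lambda$ has probability $O(1/\Lambda)$. So the first condition fails with probability $O(hQ^{-3})$. By Hoeffding's inequality, the third fails with probability at most $4KV^2\exp(-Q^2/4)$.

The $Z_r$ are independent and centered, with $\mathbb{E}|Z_r|^2=V$. Also $\mathbb{E}Z_r^2=0$, because $KP$ divides $V$. By Lemma~\ref{lem:be}, on convex sets the law of $Z_r/\sqrt V$ is within $O(V^{-1/2})$ of that of a rotation-invariant complex Gaussian of variance $1$. So the second condition fails with probability at most $K(Q^{-38}+O(V^{-1/2}))=O(Q^{-2})$.

Given $Z_1,\ldots,Z_{K-1}$, the fourth condition fails only if $Z_0$ lies in one of $P$ closed sectors, which together occupy a fraction $2Q^{-2}$ of the angles. This has probability at most $2Q^{-2}+O(PV^{-1/2})$.
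\end{IEEEproof}

The point of the next lemma is that it allows errors inside the slot. Each of them counts as lying either before the slot or after it.

\begin{lemma}\label{lem:phase}
Let $z=x[p,KV]$ be safe, and let $s$ be an integer with $|\nu(i)-s|\leq T$ for $p\leq i\leq p+KV$. Put $\tilde z=y[p+\sigma s,KV]$. Then there is an integer $a$ with $\nu(p)\leq a\leq\nu(p+KV)$ such that
\[
\Phi(z)+\sigma a\equiv\Phi(\tilde z)+\sigma s\pmod P.
\]
\end{lemma}
\begin{IEEEproof}
Let $\nu_r=\nu(p+rV)$ and $g_r=\nu_{r+1}-\nu_r$, so that $\sum_rg_r\leq2T$. Unless it is deleted, $z_j$ appears in $\tilde z$ at index $j+\sigma(\nu(p+j)-s)$. Only $O(T)$ symbols are inserted, deleted, or moved across an end of the $r$th piece. Therefore
\[
Z_r(\tilde z)=\sum_{j=rV}^{rV+V-1}\ee(z_j/q)\,\omega^j\,\omega^{\sigma(\nu(p+j)-s)}+O(T).
\]
The last factor in the sum has total variation at most $2\pi g_r/(KP)$. Summation by parts and the third condition of safety give
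\[
\bigl|Z_r(\tilde z)-\omega^{\sigma(\nu_r-s)}Z_r(z)\bigr|=O\Bigl(\frac{g_rQ\sqrt V}{KP}+T\Bigr).
\]
By the second condition, the relative error is $O(g_rQ^{-30}+Q^{-53})$, and the error in the argument is of the same order. These errors sum over $r$ to $O(Q^{-17})$. With $\bar\nu=\frac1K\sum_{r<K}\nu_r$, we obtain
\[
\Theta(\tilde z)\equiv\Theta(z)+\sigma(\bar\nu-s)+O(Q^{-3})\pmod P.
\]
By the fourth condition, $\Theta(\tilde z)+\sigma s\equiv\Phi(z)+\sigma\bar\nu+\theta$ for some $0<\theta<1$. The integer $\lfloor\sigma\bar\nu+\theta\rfloor$ equals $\sigma a$ for some $a\in\{\lfloor\bar\nu\rfloor,\lceil\bar\nu\rceil\}$. This $a$ lies in the required range.
\end{IEEEproof}

\subsection{Good words}

Split $x$ into \emph{cells} of length $W$, each made of $h$ slots. We write $p_c$ for the first position of cell $c$, and call $[p_c,p_c+W]$ its \emph{range}.

For $0\leq j\leq S$, split the cells into consecutive groups of $Q^{S-j}$, called \emph{$j$-nodes}. The $0$-nodes are called \emph{blocks}, and the $S$-nodes are the cells. Each $j$-node with $j<S$ has $Q$ \emph{children}, which are $(j+1)$-nodes. The \emph{head} of a node is its first cell.

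We partition the cells into \emph{teams}. The head of each block is a team by itself. For $j<S$, the heads of the last $Q-1$ children of a $j$-node form the team of that node. The \emph{seed} of a team is the least $i$ such that the $i$th slot of each of its cells is safe. These are the \emph{chosen} slots, and the label of a cell is the label of its chosen slot. If there is no such $i$, the team and its cells are \emph{void}, and the seed and labels are zero.

We also need $x$ to resemble few shifts of itself. A \emph{test} consists of a length $\ell$, a tolerance $\lambda$, and a symmetric relation $\sim$ on $\Z_q^\ell$. We use the following tests.
\begin{itemize}
\item The \emph{counting test} has $\ell=\ell_0$ and $\lambda=\Lambda$. Here $z\sim z'$ if $|c_i(z)-c_i(z')|\leq2\Lambda$ for all $i\leq h$.
\item For each power of two $\ell\in[\Lambda,W]$, the \emph{plain test} has $\lambda=\ell/100$. Here $z\sim z'$ if $\dist(z,z')\leq\lambda$.
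\end{itemize}
In every test $\lambda\leq\ell/100$. For fixed $z'$ and uniformly random $z$,
\begin{equation}\label{eq:sim}
\Pr[z\sim z']\leq\delta^8.
\end{equation}
Indeed, in the counting test each of the $h$ conditions has conditional probability $O(\Lambda Q^{-6})\leq1/2$. In a plain test, the probability is at most $\binom{\ell}{\lfloor\lambda\rfloor}^2q^{\lambda-\ell}\leq2^{-\ell/2}$.

A \emph{chain} for a test is a sequence of pairs $(p,p')$ of positions of $x$ with the following properties. The windows $x[p,\ell]$ lie within $x$ and are disjoint, both $p$ and $p'$ increase strictly along the sequence, and every pair satisfies $|p-p'|\geq\ell$ and $x[p,\ell]\sim x[p',\ell]$.

\begin{definition}
A word is \emph{good} if it has at most $\delta^2n$ void cells, and no test has a chain of more than $\delta^2n$ pairs.
\end{definition}

\begin{lemma}\label{lem:good}
A uniformly random word is good with probability $1-2^{-\Omega_\delta(n)}$. Goodness can be checked in polynomial time.
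\end{lemma}
\begin{IEEEproof}
Let $\kappa=\lceil\delta^3n\rceil$. A word that is not good has $\kappa$ void teams, or a chain of $\kappa$ pairs in which $p'-p$ has constant sign.

By Lemma~\ref{lem:safe}, each value of the seed works for a given team with probability at least $1/2$, independently of the other values. So teams are void independently, each with probability at most $2^{-h}\leq\delta^8$.

Next, fix the positions of a chain. If always $p'<p$, expose the pairs from left to right, and otherwise from right to left. Each window $x[p,\ell]$ is then disjoint from its partner and from all windows exposed earlier. By \eqref{eq:sim}, these positions form a chain with probability at most $\delta^{8\kappa}$. There are $O(b)$ tests, so the total probability of failure is at most
\[
O(b)\binom n\kappa^2\delta^{8\kappa}\leq O(b)\,(8\delta^2)^\kappa.
\]
A longest chain is found by dynamic programming.
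\end{IEEEproof}

\subsection{Stability of alignments}

Lemma~\ref{lem:phase} needs the alignment to be known approximately. We show that, outside a small set of cells, this holds for all words that the decoder has not yet excluded. One exceptional set must serve all of them at once. We can find such a set because all errors have the same sign: between two places where two alignments agree, both spend the same number of errors.

\begin{lemma}\label{lem:stable}
Let $y$ be a read of a good word $x$. Let $\cX$ be a set of words that contains $x$, all having $y$ as a read. Fix a test, and in each of some set of cells mark one window of length $\ell$. Suppose that for every marked position $p$, every $x'\in\cX$ and every $z\in\Z_q^\ell$,
\begin{equation}\label{eq:hyp}
\dist(x'[p,\ell],z)\leq\lambda\ \Longrightarrow\ x[p,\ell]\sim z.
\end{equation}
Call a marked cell $c$ \emph{stable} if $|\nu'(i)-\nu(p_c)|\leq5\ell$ for every $x'\in\cX$ and every $i$ in the range of $c$. Then all but $O(t/\lambda)$ marked cells are stable.
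\end{lemma}
\begin{IEEEproof}
On at most $t/\ell$ cells, $\nu$ increases by more than $\ell$. Any other unstable marked cell has in its range a point $i$ with $|\nu'(i)-\nu(i)|>4\ell$, for some $x'\in\cX$. Let $I=(i_0,i_1)$ be the maximal interval of integers around $i$ on which $\nu'-\nu$ keeps its sign and exceeds $2\ell$ in absolute value. The alignments agree at $0$ and $n+1$, so $0\leq i_0<i_1\leq n+1$. Put $E=\nu(i_1)-\nu(i_0)$. We claim that
\begin{gather}
E\geq2\ell,\qquad\nu'(i_1-1)-\nu'(i_0+1)\leq E,\label{eq:E}\\
\tau(i_0)-2\ell\leq\tau'(p)\leq\tau(i_1)+2\ell\quad\text{for }p\in I.\label{eq:tau}
\end{gather}
If $\nu'>\nu$ on $I$, maximality gives $\nu'(i_1)\leq\nu(i_1)+2\ell$. Now \eqref{eq:E} follows from $\nu'(i)>\nu(i_0)+4\ell$ and $\nu'(i_0+1)>\nu(i_0)+2\ell$. If $\nu'<\nu$ on $I$, maximality gives $\nu'(i_0)\geq\nu(i_0)-2\ell$. Now \eqref{eq:E} follows from $\nu'(i)<\nu(i_1)-4\ell$ and $\nu'(i_1-1)<\nu(i_1)-2\ell$.

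For \eqref{eq:tau}, note that $\tau'-\tau=\sigma(\nu'-\nu)$. If this is positive on $I$, then $\tau(i_0)\leq\tau'(p)\leq\tau'(i_1)\leq\tau(i_1)+2\ell$. The other case is symmetric.

Consider the marked positions $p$ in the cells whose ranges meet $I$. We discard some of them in four steps. Each step discards $O(1+E/\lambda)$ positions, which is $O(E/\lambda)$ by \eqref{eq:E}.

First, discard those with $[p-\ell,p+\ell]\not\subseteq I$.

Second, discard those with $\nu(p+\ell)-\nu(p-\ell)>\lambda$ or $\nu'(p+\ell)-\nu'(p)>\lambda/8$. The bound on the latter uses \eqref{eq:E}. For the remaining positions, Lemma~\ref{lem:win} gives
\begin{equation}\label{eq:close}
\dist(x'[p,\ell],y[\tau'(p),\ell])\leq\lambda/2.
\end{equation}
Moreover, their images $\tau'(p)$ increase by more than $\ell/2$ from one to the next. So each position of $y$ lies in at most two of the intervals $Y_p=[\tau'(p),\tau'(p)+\ell)$.

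Third, discard those with $Y_p\not\subseteq(\tau(i_0),\tau(i_1))$. By \eqref{eq:tau} there are $O(1)$ of them.

Fourth, locate the errors of $x$ in $y$, placing an inserted symbol at its own position and a deleted $x_j$ at $\tau(j)$. At most $E$ errors lie in $(\tau(i_0),\tau(i_1))$. Discard those $p$ for which $Y_p$ contains more than $\lambda/2$ errors.

For each remaining $p$, let $x_{p'}$ be the first symbol of $x$ that appears in $Y_p$. Then $p'\in I$ and $0\leq\tau(p')-\tau'(p)\leq\lambda/2$, so $p'$ increases strictly with $p$. Also $\dist(y[\tau'(p),\ell],x[p',\ell])\leq\lambda/2$. By \eqref{eq:close} and \eqref{eq:hyp}, $x[p,\ell]\sim x[p',\ell]$.

If $|p-p'|<\ell$, the second step would give $|\tau(p')-\tau(p)|\leq\ell+\lambda$. Then $|\tau'(p)-\tau(p)|<2\ell$, contrary to $p\in I$. So the pairs $(p,p')$ form a chain inside $I$. Thus the number of marked cells whose ranges meet $I$ is at most $O(E/\lambda)$ plus the length of this chain.

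Finally, take all intervals $I$ obtained in this way, from all $x'\in\cX$, and pass to a minimal subfamily with the same union. It splits into two families of pairwise disjoint intervals. In each family the values $E$ sum to at most $2t$, and the chains concatenate to a single chain. Since $x$ is good, the total count is $O(t/\lambda)+2\delta^2n$. This is $O(t/\lambda)$, because $\lambda\leq1/\delta$.
\end{IEEEproof}

\subsection{The sketch}

\begin{theorem}\label{th:indel}
For insertions, and for deletions, the set of good words has a sketch with $O(D^{2/3})$ stages and dimension $tD+O(tD^{2/3}\log D)$.
\end{theorem}
\begin{IEEEproof}
Fix a good word $x$ and a read $y$. At any point, a \emph{candidate} is a word, good or not, that has $y$ as a read and agrees with $x$ on all stages so far. Every stage will list, for each block, a fixed-length string that depends only on that block.

\emph{Computing the affine spaces.}
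A word has $y$ as a read exactly when $y$ can be cut into consecutive pieces, one per block, each a supersequence of its block (for insertions) or a subsequence of it (for deletions). Form a layered graph whose vertices are the possible cuts. Its edges are labelled by the block contents that fit the piece and the earlier stages. Blocks have bounded length, so the graph has polynomial size. Its source-to-sink paths spell the candidates.

We can therefore compute, for each block, the set of its contents over all candidates. For the next stage we output the product, over the blocks, of the affine hulls of the corresponding values. The dimension of this space is at most the sum of the dimensions contributed by the individual nodes or cells, which we bound below. We also show that $x$ is the only candidate after the last stage, so that it can be read off the graph.

The stages form rounds $0,\ldots,S$, followed by a final part. After round $j$, all candidates will agree on the seeds and labels of the heads of all $j$-nodes.

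\emph{Round $0$.}
One stage lists the seed and label of the head of each block. Since $Q^S\geq1/\delta$, its entire length is $O(hb\cdot\delta n/W)=O(t)$.

\emph{The situation after round $j$.}
In each non-void head of a $j$-node, mark the first $\ell_0$ symbols of the chosen slot. The candidates agree on $\Gamma$, so by Lemma~\ref{lem:win} they satisfy \eqref{eq:hyp} for the counting test. By Lemma~\ref{lem:stable} and goodness, all but $O(t/\Lambda)$ of the heads are non-void and stable.

Let $c$ be a stable head. Its chosen slot is safe in every candidate, since the seeds agree. Apply Lemma~\ref{lem:phase} to each candidate with $s=\nu(p_c)$. The candidates agree on $\Phi$, so the resulting integers are congruent modulo $P$. They are all within $T$ of $s$, and $2T<P$, so they are equal. Thus there is one integer $a_c$ such that, for every candidate,
\begin{equation}\label{eq:ac}
\nu'(p_c)\leq a_c\leq\nu'(p_c+W).
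\end{equation}
In particular, the $a_c$ are non-decreasing in $c$ and lie in $[0,t]$.

Call a $j$-node \emph{anchored} if its head $c$ and the head $c^+$ of the next $j$-node are both stable. Its \emph{weight} is $M=a_{c^+}-a_c$. It is \emph{light} if, in addition, $M\leq Q^2$. The weights sum to at most $t$. Hence $O(t/\Lambda)$ nodes are not anchored, and $O(t/Q^2)$ are not light. In an anchored node, \eqref{eq:ac} gives, for every candidate,
\begin{equation}\label{eq:in}
a_c\leq\nu'(i)\leq a_{c^+}\qquad\text{for }p_c+W\leq i\leq p_{c^+}.
\end{equation}
This interval contains the ranges of all cells in the team of the node.

\emph{Round $j+1$, first stage.}
List the seed of the team of each $j$-node. If a node is anchored with weight $0$, then by \eqref{eq:in} its team has the same content in all candidates. Only $O(t)$ nodes remain, so the dimension is $O(t\log h)$.

\emph{Round $j+1$, second stage.}
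Let $\Phi_1,\ldots,\Phi_{Q-1}$ be the phases in the labels of the team of a $j$-node, from left to right. List
\[
F=\prod_{i=1}^{Q-1}\Bigl(\frac{1-\alpha_{i+1}X}{1-\alpha_iX}\Bigr)^{\sigma\Phi_i}\bmod X^{Q^2+1}.
\]
This is well defined for $\Phi_i\in\Z_P$, because $(1-\alpha X)^P=1-\alpha^PX^P$ in characteristic two and $P>Q^2$. A node with a void team contributes nothing to the dimension. Any other node contributes at most $Q^2b$, as $F$ has constant term $1$.

Consider a light node whose team is not void. By \eqref{eq:in}, Lemma~\ref{lem:phase} applies to each chosen slot of its team, in every candidate, with $s=a_c$. It gives integers
\[
a_c=m_0\leq m_1\leq\cdots\leq m_{Q-1}\leq m_Q=a_{c^+}
\]
such that $\Phi_i+\sigma m_i\bmod P$ does not depend on the candidate, for $0<i<Q$. Substituting, we get
\[
F=G\prod_{i=1}^Q(1-\alpha_iX)^{m_i-m_{i-1}},
\]
where the unit $G$ does not depend on the candidate. The exponents form a point of $\Delta^{Q-1}_M$. By Lemma~\ref{lem:poly}, the node contributes at most $Mb$, and $F$ determines all the $\Phi_i$.

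An anchored node that is not light also contributes at most $Mb$, since $Q^2<M$. The dimension of this stage is therefore at most
\[
tb+O(t/\Lambda)\,Q^2b=tb+O(t).
\]

\emph{Round $j+1$, third stage.}
List the labels of the team of each $j$-node. In a light node, the phases are already determined. By \eqref{eq:in} and Lemma~\ref{lem:win}, each chosen slot of its team in a candidate is within distance $8Q^2$ of the same slot in $x$. By the first condition of safety, the two have the same $\Gamma$. So light nodes contribute nothing, and the dimension is $O(t/Q^2)\cdot Q\cdot hb=O(t)$. This completes the round.

\emph{The final part.}
For $0\leq i\leq\log W$, color $\Z_q^W$ greedily so that distinct words at distance at most $40\cdot2^i$ receive distinct colors. A color takes $O(2^ib)$ bits. The $i$th final stage lists, for each cell, its color and its first $2^i$ symbols. The last of these stages lists the whole word.

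Call a cell \emph{settled} if all candidates agree on it. We claim that before the $i$th final stage only $O(t/2^i)$ cells are unsettled. It follows that each final stage has dimension $O(tb)$.

Suppose first that $2^i\leq\Lambda$. After round $S$, all but $O(t/\Lambda)$ cells $c$ have two stable neighbors $c^-$ and $c^+$. For these cells put $g_c=a_{c^+}-a_{c^-}$, so that $\sum_cg_c\leq2t$. By \eqref{eq:ac} and Lemma~\ref{lem:win}, every candidate is within distance $8g_c$ of $x$ on $c$. If $g_c<2^i$, then $c$ is settled: for $i=0$ because $g_c=0$, and otherwise by the color in stage $i-1$. At most $2t/2^i$ cells have $g_c\geq2^i$.

Now suppose that $2^i>\Lambda$, and put $\ell=2^{i-1}$. Mark the first $\ell$ symbols of every cell. The candidates agree on them, so \eqref{eq:hyp} holds for the plain test of length $\ell$. By Lemma~\ref{lem:stable}, all but $O(t/2^i)$ cells are stable for this test. On such a cell, Lemma~\ref{lem:win} puts every candidate within distance $40\ell$ of $x$. The color in stage $i-1$ therefore settles it. This proves the claim.

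\emph{The total.}
There are $3S+O(b)=O(D^{2/3})$ stages, and their dimensions sum to
\[
S\bigl(tb+O(t\log h)\bigr)+O(tb^2).
\]
The theorem follows from $Sb<D+b$ and $\log h=O(\log D)$.
\end{IEEEproof}

\section{Capacity of Reconstruction Codes}\label{sec:cap}

We now turn the sketches into codes.

\begin{construction}\label{con:main}
Take the sketch of Theorem~\ref{th:dup} or Theorem~\ref{th:indel}, according to the channel. The description of the code consists of:
\begin{itemize}
\item the maps $H_j$ of Lemma~\ref{lem:hash};
\item a function $g$ on $\Z_q^n$ with $t$ output bits, drawn from an efficiently computable $(L+1)$-wise independent family, where $L=O(1/\delta)$ is large enough;
\item for insertions and deletions, $O_\delta(1)$ independent uniformly random \emph{masks} in $\Z_q^n$.
\end{itemize}
A message $w\in\Z_q^n$ is encoded as follows.
\begin{itemize}
\item For duplications let $x=w$. Otherwise, let $x$ be the sum of $w$ and the first mask that makes this sum good.
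\item Form a \emph{tag} that contains $(H_jf_j(x))_j$ and $g(x)$. Add to it the Hamming weight $\wt(x)$ for duplications, and the index of the mask otherwise.
\item Write the tag over $\Z_q$, and encode it by Lemma~\ref{lem:hae} against $2kt$ insertions and deletions.
\item Output $x$, then the symbol $1$, then the encoded tag. For duplications, this word is the derivative of the codeword.
\end{itemize}
\end{construction}

\begin{theorem}\label{th:main}
Fix $q\geq2$, one of the three channels, and a sufficiently small $\delta>0$. There is $\varepsilon=O(D^{-1/3}\log D)$ such that, for all large $n$, the following codes exist for messages in $\Z_q^n$.
\begin{enumerate}
\item A code with at most $(1+\varepsilon)\,t\log_q(1/\delta)$ redundant symbols that is list-decodable from any $t$ or fewer errors, with lists of size $O(1/\delta)$. Its encoder and decoder are deterministic and run in polynomial time.
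\item A code with at most $(2+\varepsilon)\,t\log_q(1/\delta)$ redundant symbols that corrects any $t$ or fewer errors. Its decoder is deterministic and runs in polynomial time. For every message, a randomized polynomial-time encoder outputs a codeword for that message with probability at least $1-1/n$.
\end{enumerate}
Descriptions of both codes can be sampled in polynomial time, with success probability $1-2^{-\Omega(n)}$.
\end{theorem}
\begin{IEEEproof}
For the first part, use Construction~\ref{con:main}. By Lemma~\ref{lem:good} and a union bound over the $q^n$ messages, with enough masks every message has a good sum. The tag has $tD+O(tD^{2/3}\log D)$ bits, and protecting it costs $O(t\log^2D)$ more symbols. This gives the redundancy.

Let $r$ be the length of the encoded tag. The last $r$ symbols of the received word are within $2kt$ insertions and deletions of the encoded tag, so the decoder recovers the tag.

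It next extracts a read $y$ of $x$. For insertions it takes the first $n+t$ received symbols, and for deletions the first $n-t$. For duplications it takes everything before the $(\wt(x)+1)$st nonzero symbol, and appends zeros up to length $n+kt$.

Lemma~\ref{lem:hash} now gives a list of $O_\delta(1)$ words that contains $x$. The decoder keeps those with the correct value of $g$, and subtracts the mask if there is one. The list before this filtering does not depend on $g$, and there are $2^{O(n)}$ possible lists. Any $L+1$ distinct words have the same value of $g$ with probability $2^{-tL}$. So for a suitable $L=O(1/\delta)$, with probability $1-2^{-\Omega(n)}$ every filtered list has at most $L$ words.

For the second part, fix a code as in the first part, and a message with its word $x$. A \emph{rival} of $x$ is any other word on the filtered list for the tag of $x$ and some read of $x$. By \eqref{eq:ball}, the number of rivals is at most some $\beta=2^{tD+O(t)}$.

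Add to the description $n^2$ independent random linear maps on the binary representation of $x$, each with $\lceil\log\beta\rceil+t$ output bits. Call a map \emph{bad} for the message if it takes the same value on $x$ and on some rival. This has probability at most $2^{-t}$. The probability that $c$ of the maps are bad is at most $(n^22^{-t})^c$. For a suitable $c=O(1/\delta)$, a union bound shows that with probability $1-2^{-\Omega(n)}$ every message has fewer than $c$ bad maps.

The encoder picks a map at random, and appends its index and its value on $x$ to the tag, before the tag is protected. The code consists of all encodings whose map is not bad. The encoder outputs one of them with probability at least $1-c/n^2$. For these encodings, $x$ is the only word on the list with the recorded value, under every error pattern. The tag has grown by $tD+O(t)$ bits.
\end{IEEEproof}

The codewords have length $n(1+O(\delta D))$, so measuring $\delta$ relative to the code length does not affect the leading terms. The first code is a $(0,L,t)$-code. Together with Theorem~\ref{th:converse}, it shows that in all three channels the capacity of reconstruction with subexponential $N$ and $L$ is
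\[
1-(1+o(1))\,\delta\log_q(1/\delta)\qquad(\delta\to0),
\]
and that this rate is attained in polynomial time from one read.

The same conclusion holds for any noise model that only inserts symbols and allows tandem-duplications of length $1$, when $t$ counts the inserted symbols. The insertion code applies to such a model, and so does the converse. This covers mixtures of tandem, interspersed and complemented duplications of arbitrary lengths, nested in any way.

\subsection{Comparison to recent results}

The existence of list-decodable codes of this rate is not new; see \cite{HSS18}. Con, Doron and Ribeiro \cite{CDR26} have since determined the binary list-decoding capacity for insertions, and improved the bound for deletions. Our contribution is to reach the leading term with polynomial-time algorithms. To our knowledge, the best published efficient high-rate binary codes for either channel lose $O(\delta\log^2(1/\delta))$ in rate \cite{Hae19,CJLW18}. Those codes are deterministically constructed and correct mixed edits, which ours do not.

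For a fixed number $t$ of edits, Gabrys, Singhvi and Yaakobi \cite{GSY26} attain the Gilbert--Varshamov redundancy $2t\log n+O_t(1)$, in time that is polynomial for fixed $t$. En Gad \cite{EG26} proves that redundancy $(2t-1)\log n+O_t(\log\log n)$ is possible for fixed $t\geq2$. These results do not extend to a linear number of errors. The second part of Theorem~\ref{th:main} attains the leading Gilbert--Varshamov term in that regime, for errors of one sign.

\section{Conclusion}\label{sec:con}

At small error rates, requiring polynomial-time list-decoding costs nothing in the leading term of the redundancy, for uniform tandem-duplications, insertions or deletions. Subexponentially many additional reads bring no gain in that term. The proof confines the decoder's uncertainty to affine spaces whose total dimension matches the entropy of the errors.

The result has clear limits. It is optimal only to first order as $\delta\to0$, and the capacity at a fixed $\delta$ is not attained. For insertions and deletions, $\delta$ must be extremely small, and the running time has a constant factor that is exponential in the length of a block. The description of the code is random, as is the encoder for unique decoding, and we do not know how to derandomize them.

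Two extensions would matter most for storage in living cells. One is to allow insertions, deletions and substitutions together. Both Lemma~\ref{lem:poly} and Lemma~\ref{lem:stable} rely on the errors having one sign. The other is to charge duplications of varying lengths by their number, rather than by their total length.

\end{document}
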